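\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Null configurations in dimension six]{Null configurations of charges and sign-changing bubbling for the Yamabe equation in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sums of positive and negative bubbles for the equation
$$-\Delta u=|u|^{\frac4{N-2}}u\quad\text{in }\R^N.$$
They interact like point charges. An inequality conjectured by Bahri and Xu for $N=3$ says that the potentials and the forces felt by the charges cannot all vanish. We show that its analogue for $N=6$ is false, by means of an explicit system of thirteen charges. Near the corresponding sums of bubbles we compute the next term of the interaction and its sign, and we prove that the optimal exponent in the quantitative Struwe decomposition is $2/3$. We also find the sign of the parameter and the blow-up rate for solutions of a linearly perturbed equation with this profile.
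\end{abstract}
\maketitle

\section{Introduction}

A fundamental theorem of Struwe describes the loss of compactness for the critical equation
\begin{equation}\label{1}
-\Delta u=|u|^{\frac4{N-2}}u,\qquad u\in\D:=\D^{1,2}(\R^N),\quad N\ge3.
\end{equation}
We write $\|u\|$ for the $L^2$ norm of $\nabla u$, and $\Gamma(u)$ for the norm of $\Delta u+|u|^{\frac4{N-2}}u$ in the dual of $\D$.

\begin{known}[\cite{S}; see \cite{G} for the whole space]\label{A}
Let $(u_n)$ be bounded in $\D$ with $\Gamma(u_n)\to0$. Along a subsequence, and up to $o(1)$ in $\D$, $u_n$ is a finite sum of translated and rescaled copies of fixed nontrivial solutions $\psi_1,\dots,\psi_l$ of \eqref{1}, and $\|u_n\|^2\to\sum\|\psi_j\|^2$.
\end{known}

By \cite{CGS} the positive solutions of \eqref{1} are the bubbles
$$U_{\delta,p}(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\delta}{\delta^2+|x-p|^2}\Big)^{\frac{N-2}2}.$$
When all the profiles are positive, the sharp quantitative form of Theorem \ref{A} is known. It was found in \cite{CFM} for one bubble, in \cite{FG} for $N\le5$ and in \cite{DSW} for $N\ge6$.

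\begin{known}\label{B}
Let $u$ be close enough to a sum of $\nu$ positive bubbles whose mutual interactions are small enough, and put $\Gamma=\Gamma(u)$. There are bubbles $U_1,\dots,U_\nu$ such that $\int U_i^{\frac{N+2}{N-2}}U_j\le C\Gamma$ for $i\ne j$ and
$$\Big\|u-\sum U_i\Big\|\le C\begin{cases}\Gamma&\text{if }N\le5,\\ \Gamma|\log\Gamma|^{1/2}&\text{if }N=6,\\ \Gamma^{\frac{N+2}{2(N-2)}}&\text{if }N\ge7.\end{cases}$$
\end{known}

For bubbles of both signs the interactions may cancel. Seen from a distance, $\pm U_{\delta,p}$ is the potential of a charge proportional to $\pm\delta^{\frac{N-2}2}$. The main part of the interaction of charges $q_1,\dots,q_\nu$ at distinct points $p_1,\dots,p_\nu$ is a multiple of
$$\E(q,p)=q\cdot A(p)q,\qquad A_{ij}(p)=|p_i-p_j|^{2-N}\ \ (i\ne j),\qquad A_{ii}=0.$$
In their study of the critical points at infinity of the sign-changing Yamabe problem, which follows the analysis of two bubbles in \cite{BC}, Bahri and Xu \cite{BX} conjectured that for $N=3$
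\begin{equation}\label{BX}
|A(p)q|^2+\max_i|\nabla_{p_i}\E(q,p)|\ge c(\nu)\sum_{i\ne j}\frac{q_j^2}{|p_i-p_j|^2}.
\end{equation}
They verified this for $\nu\le3$. Chen, Ge, Jia and Lu \cite{CGJL} proved it for $\nu\le5$, and for every $\nu$ when the points are collinear. They allow the points to lie in any Euclidean space, but keep the kernel $|x|^{-1}$.

The weights in \eqref{BX} are particular to $N=3$, while its qualitative content makes sense in every dimension. By a \emph{configuration} we mean $\nu\ge2$ nonzero charges at distinct points. We call it \emph{null} if it is a critical point of $\E$, that is,
\begin{equation}\label{null}
\sum_{j\ne i}\frac{q_j}{|p_i-p_j|^{N-2}}=0,\qquad\sum_{j\ne i}q_j\frac{p_i-p_j}{|p_i-p_j|^{N}}=0,\qquad i=1,\dots,\nu.
\end{equation}
An inequality of the type \eqref{BX}, whatever the weights, excludes null configurations. Once the invariances are taken into account, \eqref{null} has one more equation than unknowns, so a solution is not to be expected. We address two questions.

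\medskip
\emph{Question 1. Is it true, in every dimension, that there are no null configurations?}

\medskip
\emph{Question 2. If there is one, what governs the interaction of its bubbles, and what replaces Theorem \ref{B}?}

\medskip
We answer both in dimension six. The conjecture \eqref{BX} in its original dimension $N=3$ is not decided here.

\medskip
\textbf{The configuration.} In $\R^6$ let $e=(0,0,1,0,0,0)$ and $\xi_j=(\cos\frac{2\pi j}{11},\sin\frac{2\pi j}{11},0,0,0,0)$.

\begin{theorem}\label{T1}
Let $N=6$. The charges $44$ at $e$ and $-e$, together with the charges $-1$ at $\xi_0,\dots,\xi_{10}$, form a null configuration. Hence no inequality of the type \eqref{BX} holds for $N=6$ and $\nu=13$.
\end{theorem}

We denote this configuration by $(\bar q,\bar p)$. To our knowledge it is the first null configuration for the Newtonian kernel in any dimension.

\medskip
\textbf{The quantitative decomposition.} The corresponding sum of bubbles is
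$$W_\e=U_{\sqrt{44\e},\,e}+U_{\sqrt{44\e},\,-e}-\sum_{j=0}^{10}U_{\sqrt\e,\,\xi_j},$$
and any two of its terms have interaction of order $\e^2$. Since Theorem \ref{A} admits nodal profiles, we measure distances from the set
$$\Sigma=\Big\{v_1+\dots+v_l:\ v_j\text{ are nontrivial solutions of \eqref{1}},\ \sum\|v_j\|^2\le\tfrac{27}2\|U_{1,0}\|^2\Big\}.$$
It contains all sums of thirteen bubbles with arbitrary signs.

\begin{theorem}\label{T2}
Let $N=6$. There are $c,C,\eta,\e_0>0$ such that the following holds for $0<\e<\e_0$.
\begin{itemize}
\item[(i)] If $\|u-W_\e\|\le\eta$, then
$$\Gamma(u)\ge c\e^3\qquad\text{and}\qquad\dist(u,\Sigma)\le C\,\Gamma(u)^{2/3}.$$
\item[(ii)] There is $u_\e\in\D$ with
$$\|u_\e-W_\e\|\le C\e^2,\qquad\Gamma(u_\e)\le C\e^3,\qquad\dist(u_\e,\Sigma)\ge c\e^2.$$
\end{itemize}
\end{theorem}

So both estimates of Theorem \ref{B} fail by a power for bubbles of both signs, and near $W_\e$ the optimal exponent is $2/3$. By (i), no exact solution of \eqref{1} is close to $W_\e$, although all the first order balancing conditions are satisfied.

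\medskip
\textbf{The perturbed equation.} The profile $W_\e$ does occur for exact solutions of
\begin{equation}\label{2}
-\Delta u=|u|u+\lambda\omega u\quad\text{in }\R^6,\qquad\omega(x)=\frac4{(1+|x|^2)^2},\qquad u\in\D,
\end{equation}
which is the stereographic form of $-\Delta_{S^6}v+6v=|v|v+\lambda v$. The rate involves a renormalized volume $V$ of $(\bar q,\bar p)$, defined in \eqref{V}.

\begin{theorem}\label{T3}
The constant $\tau_0=\frac{32V}{11\pi^3}$ is positive. If $\lambda_n\to0$, $\e_n\to0$, $u_n$ solves \eqref{2} with $\lambda=\lambda_n$, and $\|u_n-W_{\e_n}\|\to0$, then
$$\lambda_n=-(\tau_0+o(1))\,\e_n^2 .$$
In particular $\lambda_n\to0$ from below. Conversely, for every small $\lambda<0$ there is a solution $u_\lambda$ of \eqref{2} such that $\|u_\lambda-W_{\sqrt{|\lambda|/\tau_0}}\|\to0$ as $\lambda\to0$.
\end{theorem}

\begin{remark}
Near a configuration in $\R^6$ which is not null, Proposition \ref{red} gives $\Gamma(u)\ge c\e^{5/2}$. Thus the order $\e^3$ in Theorem \ref{T2} requires both conditions in \eqref{null}. When $\E\ne0$, the same proposition forces $|\lambda|$ to be of order $\e$ in \eqref{2}, instead of $\e^2$.
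\end{remark}

\begin{remark}
A polygon of negative bubbles placed on one positive bubble, with Kelvin invariance used to fix its radius, is the construction of del Pino, Musso, Pacard and Pistoia \cite{DMPP}. There the number of bubbles tends to infinity. A cubic term which decides the sign of a parameter, after the leading term has cancelled, also appears for radial nodal solutions of the six-dimensional Brezis--Nirenberg problem in \cite{AGGPV}.
\end{remark}

Section \ref{s2} collects standard facts and defines $V$. Section \ref{s3} proves Theorem \ref{T1} and that $V>0$. Section \ref{s4} contains the reduction and the proofs of Theorems \ref{T2} and \ref{T3}.

\section{Known facts and preliminary computations}\label{s2}

From now on $N=6$, $|\cdot|_s$ is the norm of $L^s(\R^6)$, and $\D$ is identified with its dual. The sphere $S^5$ has measure $\pi^3$. For $U=U_{\delta,p}=24\delta^2(\delta^2+|x-p|^2)^{-2}$ we have
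\begin{equation}\label{U2}
\int U^2=96\pi^3\delta^2,\qquad\int U\cdot\tfrac12\delta\partial_\delta U=48\pi^3\delta^2.
\end{equation}
The solutions in $\D$ of $-\Delta Z=2UZ$ are spanned by $\partial_\delta U,\partial_1U,\dots,\partial_6U$, see \cite{BE,R}. By Sobolev's inequality, applied to $v_+$ and $v_-$, a nontrivial solution $v$ of \eqref{1} has $\|v\|^2\ge\|U\|^2$, and $\|v\|^2\ge2\|U\|^2$ if it changes sign.

Given a configuration, we set $d_{ij}=|p_i-p_j|$, $\sigma_i=\operatorname{sgn}q_i$ and
$$h_i(x)=\frac{q_i}{|x-p_i|^4},\qquad h=\sum_ih_i,\qquad k_i=h-h_i,\qquad m_i(x)=\sum_{j\ne i}\frac{|q_j|q_j}{|x-p_j|^6}.$$
Then $(Aq)_i=k_i(p_i)$, and \eqref{null} says that $k_i=O(|x-p_i|^2)$ near $p_i$.

We write $\pv\int$ for the limit, as $\rho\to0$, of the integral outside $\bigcup_iB(p_i,\rho)$. For a null configuration we define
\begin{equation}\label{V}
V=\pv\int\Big(|h|^3-\sum_i|h_i|^3\Big).
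\end{equation}
The limit exists. Indeed, near $p_i$ the integrand is $3|h_i|h_ik_i+O(1)$, and the harmonic function $k_i$ has mean zero on small spheres centered at $p_i$.

\begin{lemma}\label{int}
For a null configuration and distinct indices $i,j,l$,
\begin{equation}\label{two}
\pv\int h_i^2k_i=-\frac{\pi^3}3q_i^2\sum_{s\ne i}\frac{q_s}{d_{is}^6},\qquad
\int h_ih_jh_l=\frac{\pi^3q_iq_jq_l}{d_{ij}^2d_{jl}^2d_{li}^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Newton's theorem, if $|y|=d$ then the mean of $|x-y|^{-4}$ over $|x|=r$ is $\max(r,d)^{-4}$. Hence, for $\rho<d$,
$$\int_{|x|>\rho}\frac{dx}{|x|^8|x-y|^4}=\pi^3\Big(\frac1{2\rho^2d^4}-\frac1{3d^6}\Big),\qquad\int\frac{dx}{|x|^4|x-y|^4}=\frac{\pi^3}{d^2}.$$
We sum the first identity over the charges other than $q_i$. The divergent terms cancel because $k_i(p_i)=0$, and we obtain the first formula.

For the second, take $p_i=0$ and substitute $x=z/|z|^2$. With $z_j=p_j/|p_j|^2$ we find
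$$\int\frac{dx}{|x|^4|x-p_j|^4|x-p_l|^4}=|z_j|^4|z_l|^4\int\frac{dz}{|z-z_j|^4|z-z_l|^4}=\frac{\pi^3|z_j|^4|z_l|^4}{|z_j-z_l|^2},$$
and $|z_j-z_l|=|z_j||z_l|d_{jl}$.
\end{proof}

\section{Proof of Theorem \ref{T1} and the sign of $V$}\label{s3}

\subsection{The configuration}
Put $d_j^2=|\xi_j-\xi_0|^2=2-2\cos\frac{2\pi j}{11}$ and
$$a_m(l)=\sum_{j=1}^{10}\frac{\cos(2\pi jl/11)}{d_j^{2m}},\qquad l\in\mathbb Z/11.$$
These numbers are the eigenvalues of the circulant matrix $M_m$ with entries $|\xi_i-\xi_j|^{-2m}$ and zero diagonal. The function $a_m$ is even and satisfies
$$2a_m(l)-a_m(l+1)-a_m(l-1)=a_{m-1}(l),\qquad\sum_la_m(l)=0.$$
These relations determine $a_m$ from $a_{m-1}$, and they give the table
\begin{equation}\label{table}
\begin{array}{c|rrrrrr}
l&0&\pm1&\pm2&\pm3&\pm4&\pm5\\ \hline
a_0&10&-1&-1&-1&-1&-1\\
a_1&10&5&1&-2&-4&-5\\
a_2&22&17&7&-4&-13&-18\\
a_3&64&53&25&-10&-41&-59
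\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The two poles $\pm e$ are at distance $2$ from each other and at distance $\sqrt2$ from each $\xi_j$. So $k_i(\bar p_i)$ equals
$$\frac{44}{16}-\frac{11}4=0\quad\text{at a pole},\qquad2\cdot\frac{44}4-a_2(0)=0\quad\text{at a vertex }\xi_j.$$
The orthogonal maps which preserve the configuration and fix $\bar p_i$ have $\R\bar p_i$ as their common fixed space. Hence $\nabla k_i(\bar p_i)$ is parallel to $\bar p_i$. All the points lie on the unit sphere, so $\bar p_i\cdot(\bar p_i-\bar p_j)=d_{ij}^2/2$, and therefore $\bar p_i\cdot\nabla k_i(\bar p_i)=-2k_i(\bar p_i)=0$.
\end{proof}

\begin{lemma}\label{quad}
For $(q,p)$ near $(\bar q,\bar p)$ we have $|\E(q,p)|\le C\big(|A(p)q|^2+|p-\bar p|^2\big)$.
\end{lemma}

\begin{proof}
The vectors supported on the polygon and having sum zero form an invariant subspace of $A(\bar p)$. The eigenvalues on it are $a_2(l)\ne0$, $l\ne0$. So an element of $\ker A(\bar p)$ is constant on the polygon, and the equations at the two poles show that it is a multiple of $\bar q$. It follows that, for some $t$ near $1$,
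$$|q-t\bar q|\le C|A(\bar p)q|\le C\big(|A(p)q|+|p-\bar p|\big).$$
Both $\E$ and its gradient vanish at $(t\bar q,\bar p)$, so Taylor's formula gives the claim.
\end{proof}

\subsection{The sign of $V$}

\begin{proposition}\label{sign}
The configuration $(\bar q,\bar p)$ has $V>113\pi^3$.
\end{proposition}

\begin{proof}
Let $h_1,h_2$ be the potentials of the poles. Since $|t|^3=2t_+^3-t^3$, we have $V=2P-T$, where
$$P=\pv\int\big(h_+^3-h_1^3-h_2^3\big),\qquad T=\pv\int\Big(h^3-\sum_ih_i^3\Big).$$

\emph{Computation of $T$.} By Lemma \ref{int},
$$\frac T{\pi^3}=\sum_{i,j,l\text{ distinct}}\frac{q_iq_jq_l}{d_{ij}^2d_{jl}^2d_{li}^2}-\sum_{i\ne j}\frac{q_i^2q_j}{d_{ij}^6}.$$
By \eqref{table}, $\operatorname{tr}M_1^3=\sum_la_1(l)^3=858$, the entries of $M_1$ add up to $110$, and those of $M_3$ add up to $704$. Sorting the terms by the number of poles involved, the two sums are
\begin{align*}
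-858+6\cdot\frac{44\cdot110}4-66\cdot\frac{44^2}{16}&=-1584,\\
-704+22\cdot\frac{44-44^2}8+2\cdot\frac{44^3}{64}&=-3245.
\end{align*}
Hence $T=1661\pi^3$.

\emph{Reduction of $P$ to the ball.} By symmetry, $P$ is twice the integral over $\{x\cdot e<0\}$. The inversion $\iota(x)=e+2(x-e)/|x-e|^2$ maps the unit ball onto this half-space, sends $0$ to $-e$ and fixes each $\xi_j$. The Kelvin transform $g\mapsto4|x-e|^{-4}g\circ\iota$ preserves integrals of cubes. It turns the potentials of the poles into $11$ and $11|x|^{-4}$, and it turns $h$ into $11H$, where
$$H(x)=\frac1{|x|^4}+1-\frac1{11}\sum_{j=0}^{10}\frac1{|x-\xi_j|^4}.$$
The principal value is preserved too. Indeed, the integrand is $O(|x|^{-6})$ near $0$, and the image of $B(-e,\rho)$ lies between two balls centered at $0$ whose radii have ratio $1+O(\rho)$.

Let $\langle\cdot\rangle$ denote the mean over $\theta\in S^5$, and put $y=|x|^2$ and $K(y,\theta)=yH(\sqrt y\,\theta)$. Then
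\begin{equation}\label{P}
P=2\cdot11^3\pi^3\Big(X-\frac16\Big),\qquad X=\frac12\int_0^1\big(\langle K_+^3\rangle-y^{-3}\big)\frac{dy}y .
\end{equation}

\emph{A lower bound for $X$.} For $r<1$ and $|\xi|=1$ we use the expansion $|r\theta-\xi|^{-4}=\sum_nr^nC_n(\theta\cdot\xi)$ in zonal harmonics. Here $C_1,C_3$ are odd, $C_2(t)=12t^2-2$ and $C_4(t)=80t^4-48t^2+3$. For $n\le10$ the average over the polygon equals the average over its circle. With $s=\theta_1^2+\theta_2^2$ this gives
$$K=\frac1y+2y^2Y-y^3\widetilde Y+(\text{harmonics of degree}>4),\qquad Y=1-3s,\quad\widetilde Y=30s^2-24s+3.$$
From $\langle s^m\rangle=\frac2{(m+1)(m+2)}$ we get
$$\langle Y\rangle=\langle\widetilde Y\rangle=\langle Y\widetilde Y\rangle=0,\qquad\langle Y^2\rangle=\frac12,\qquad\langle Y^3\rangle=-\frac15,\qquad\langle Y^2\widetilde Y\rangle=\frac9{10}.$$
By convexity, $K_+^3\ge3g^2K-2g^3$ for every $g\ge0$. We take $g=\frac1y+\beta Y$ with $0\le\beta\le\frac12$, which is nonnegative because $Y\ge-2$. Since $g^2$ is a polynomial of degree four in $\theta$, we obtain
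$$\langle K_+^3\rangle-y^{-3}\ge6\beta y-\beta^2\Big(\frac3{2y}+\frac65y^2+\frac{27}{10}y^3\Big)+\frac25\beta^3.$$
We drop the last term and choose $\beta=\min(2y^2,\frac12)$. Then
\begin{align*}
2X&\ge\int_0^{1/2}\Big(6y^2-\frac{24}5y^5-\frac{54}5y^6\Big)dy+\int_{1/2}^1\Big(3-\frac3{8y^2}-\frac3{10}y-\frac{27}{40}y^2\Big)dy\\
&=\Big(\frac14-\frac1{80}-\frac{27}{2240}\Big)+\Big(\frac32-\frac38-\frac9{80}-\frac{63}{320}\Big)>0.22+0.81>1.
\end{align*}
By \eqref{P}, $V/\pi^3>\frac43\cdot11^3-1661>113$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{s4}

\subsection{The ansatz}
We argue along sequences and omit the index. Let $\e\to0$ and $\lambda\to0$, and let $(q,p)$ converge to some configuration. Set
$$\delta_i^2=\e|q_i|,\qquad U_i=U_{\delta_i,p_i},\qquad W=\sum_i\sigma_iU_i,\qquad E=\Delta W+|W|W=|W|W-\sum_i\sigma_iU_i^2,$$
and
$$Z_i=\tfrac12\delta_i\partial_{\delta_i}U_i=U_i\,\frac{|x-p_i|^2-\delta_i^2}{|x-p_i|^2+\delta_i^2},\qquad Z_{i,l}=\delta_i\partial_lU_i\quad(l=1,\dots,6).$$
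These functions are bounded by $CU_i$, have constant norms, and are asymptotically orthogonal. Let $\K$ be their span and $\Pi$ the orthogonal projection onto $\K^\perp$.

The solutions of \eqref{2} are the critical points of
$$I_\lambda(u)=\frac12\|u\|^2-\frac13\int|u|^3-\frac\lambda2\int\omega u^2,$$
and $\Gamma(u)=\|I_0'(u)\|$. By H\"older's and Sobolev's inequalities, $I_\lambda''$ is globally Lipschitz on $\D$ and $I_\lambda''-I_0''=O(|\lambda|)$.

Fix disjoint balls $B_i=B(p_i,r_0)$. In $C^1(B_i)$ we have
\begin{equation}\label{Ri}
R_i:=W-\sigma_iU_i=24\e k_i-48\e^2m_i+O(\e^3).
\end{equation}
If $r_0$ is small, then $|R_i|\le U_i$ in $B_i$. Therefore
\begin{equation}\label{Ei}
E=2U_iR_i+O(\e^2)\ \text{ in }B_i,\qquad|E|\le C\e^2(1+|x|)^{-8}\ \text{ outside }\textstyle\bigcup_iB_i .
\end{equation}
In $B_i$ we have $|R_i|\le C\e(|k_i(p_i)|+|x-p_i|+\e)$. The norms of $U_i$ and $|x-p_i|U_i$ in $L^{3/2}(B_i)$ are $O(\e|\log\e|)$ and $O(\e)$ respectively. Hence
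\begin{equation}\label{E}
|E|_{3/2}\le C\e^2\big(1+|A(p)q|\,|\log\e|\big)=o(\e^{3/2}),\qquad|\omega U_i|_{3/2}\le C\e^{3/4}.
\end{equation}
If $Z$ is $Z_i$ or $Z_{i,l}$, then $-\Delta Z=2U_iZ$, and so
\begin{equation}\label{LZ}
\|I_0''(W)Z\|\le C\sum_{j\ne i}|U_iU_j|_{3/2}=o(\e^{3/2}).
\end{equation}

\subsection{The remainder}
The next lemma is the usual first step of the Lyapunov--Schmidt method, see \cite{R}.

\begin{lemma}\label{rem}
If $\phi\in\K^\perp$ and $\|\phi\|\to0$, then
\begin{equation}\label{phi}
\|\phi\|\le C\big(\|\Pi I_\lambda'(W+\phi)\|+|E|_{3/2}+|\lambda|\e^{3/4}\big).
\end{equation}
Moreover, in a fixed small ball of $\K^\perp$ there is a unique $\phi$ with $\Pi I_\lambda'(W+\phi)=0$. It tends to $0$ and depends continuously on $(\e,\lambda,q,p)$.
\end{lemma}

\begin{proof}
We claim that $\Pi I_0''(W)$ has a uniformly bounded inverse on $\K^\perp$. Since it is a compact perturbation of the identity, it suffices to exclude a sequence $\psi\in\K^\perp$ with $\|\psi\|=1$ and $\Pi I_0''(W)\psi\to0$.

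For such a sequence, \eqref{LZ} gives $I_0''(W)\psi\to0$. Any weak limit of $\delta_i^2\psi(p_i+\delta_i\,\cdot)$ then solves the equation linearized at $U_{1,0}$ and is orthogonal to all its solutions, so it is zero. Hence $\int U_i\psi^2\to0$ for every $i$. This contradicts $1=2\int|W|\psi^2+o(1)$.

Now
$$I_\lambda'(W+\phi)=I_\lambda'(W)+I_0''(W)\phi+O\big(|\lambda|\|\phi\|+\|\phi\|^2\big),$$
and $\|I_\lambda'(W)\|\le C(|E|_{3/2}+|\lambda|\e^{3/4})$. This proves \eqref{phi}. The remaining assertions follow from the contraction principle, because $I_\lambda''$ is Lipschitz.
\end{proof}

\subsection{The reduced equations}

\begin{proposition}\label{red}
Let $u=W+\phi$ with $\phi\in\K^\perp$ and $\|\phi\|\to0$. Let $\mathcal R$ denote any quantity of the form $O(\|\Pi I_\lambda'(u)\|^2)+o(\e^3)+o(|\lambda|\e)$. Then
\begin{equation}\label{ra}
-I_\lambda'(u)Z_i=48\pi^3|q_i|\,\e\,\big(48\e\,k_i(p_i)+\sigma_i\lambda\big)+\gamma_i\e^3+\mathcal R,
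\end{equation}
where the constants $\gamma_i$ depend only on the limit configuration. If $\lambda=0$, then also
\begin{equation}\label{rb}
I_0'(u)Z_{i,l}=2304\pi^3|q_i|\,\delta_i\e^2\,\partial_lk_i(p_i)+\mathcal R.
\end{equation}
If the limit configuration is null, then $\sum_i\sigma_i\gamma_i=24^3V$.
\end{proposition}

\begin{proof}
Let $Z$ be $Z_i$ or $Z_{i,l}$. By \eqref{E}, \eqref{LZ} and \eqref{phi},
$$-I_\lambda'(u)Z=\int EZ+\lambda\int\omega WZ+\mathcal R.$$
In \eqref{ra} we only ever take $\lambda\ne0$ when the limit points lie on the unit sphere, where $\omega=1$; for other points the term $\sigma_i\lambda$ is to be multiplied by $\omega(p_i)$. By \eqref{U2},
$$\int\omega WZ_i=48\pi^3\omega(p_i)\,q_i\e+o(\e).$$

We turn to $\int EZ_i$. We use \eqref{Ri}, the mean value property of $k_i$, and the fact that $\e^{-1}U_iZ_i$ concentrates at $p_i$. They give
\begin{equation}\label{main}
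2\int_{B_i}U_iR_iZ_i=48\e\,k_i(p_i)\Big(48\pi^3|q_i|\e-\int_{\R^6\setminus B_i}U_iZ_i\Big)-4608\pi^3|q_i|m_i(p_i)\e^3+o(\e^3).
\end{equation}
The integral on the right, divided by $\e^2$, has a finite limit.

By \eqref{Ei}, the function $\e^{-3}(E-2U_iR_i\mathbf 1_{B_i})Z_i$ is $O(|x-p_j|^{-4})$ in each $B_j$, and $O((1+|x|)^{-12})$ elsewhere. So it converges in $L^1$ to
$$24^3\Big(|h|h-\sum_j|h_j|h_j-2|h_i|k_i\mathbf 1_{B_i}\Big)|h_i|,$$
computed for the limit configuration. This proves \eqref{ra}.

Suppose that the limit configuration is null. Then $k_i(p_i)\to0$ in \eqref{main}, and in the limit $h_i^2k_i$ has mean zero on the spheres in $B_i$ centered at $p_i$. Since $4608=24^3/3$,
$$\frac{\gamma_i}{24^3}=\pv\int\Big(|h|h-\sum_j|h_j|h_j\Big)|h_i|-\frac{\pi^3}3|q_i|m_i(p_i).$$
We multiply by $\sigma_i$ and sum over $i$, which gives
$$\frac1{24^3}\sum_i\sigma_i\gamma_i=V-\sum_j\pv\int|h_j|h_jk_j-\frac{\pi^3}3\sum_{i\ne j}\frac{|q_j|q_jq_i}{d_{ij}^6}.$$
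The last two sums cancel by \eqref{two}.

Finally, $|\nabla U_i|\le C\e|x-p_i|^{-5}$. So \eqref{Ei}, an integration by parts and \eqref{Ri} give
$$\int E\,\partial_lU_i=-\int_{B_i}U_i^2\,\partial_lR_i+O(\e^3)=-2304\pi^3|q_i|\e^2\,\partial_lk_i(p_i)+O(\e^3),$$
and \eqref{rb} follows.
\end{proof}

When the limit configuration is $(\bar q,\bar p)$ we have $\sum|\bar q_i|=99$ and $24^3V=48\cdot99\,\pi^3\tau_0$. Multiplying \eqref{ra} by $\sigma_i$ and summing, we get
\begin{equation}\label{sum}
-I_\lambda'(u)\sum_i\sigma_iZ_i=48\pi^3\e\,\big[\,48\e\,\E(q,p)+99(\lambda+\tau_0\e^2)\,\big]+\mathcal R .
\end{equation}
By Proposition \ref{sign}, $\tau_0>0$.

Any sequence with $\|u-W_\e\|\to0$ can be put in the form required by Proposition \ref{red}. To see this, minimize $\|u-W\|$ over $|q-\bar q|\le\frac12$ and $|p-\bar p|\le\sqrt\e$. Rescaling around each point shows that the minimizer satisfies
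\begin{equation}\label{mod}
q\to\bar q,\qquad|p-\bar p|=o(\sqrt\e).
\end{equation}
It is therefore an interior minimizer, and $\phi=u-W\in\K^\perp$. The same applies to any partial sum of $W_\e$.

\begin{proposition}\label{rate}
If $\|u-W_\e\|\to0$ and $\|I_\lambda'(u)\|=o(\e^3)$, then $\lambda=-(\tau_0+o(1))\e^2$.
\end{proposition}

\begin{proof}
Choose $(q,p)$ as in \eqref{mod}. Since $k_i(p_i)\to0$, formula \eqref{ra} gives
$$\lambda=o(\e),\qquad|A(p)q|\le C\big(\e+|\lambda|/\e\big).$$
By Lemma \ref{quad} and \eqref{mod},
$$\e\,\E(q,p)=O(\lambda^2/\e)+o(\e^2)=o(|\lambda|)+o(\e^2).$$
Then \eqref{sum} reads $\lambda+\tau_0\e^2=o(|\lambda|)+o(\e^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Here $\lambda=0$.

\emph{Part \textup{(i)}.} Arguing by contradiction, it suffices to consider sequences with $\e\to0$ and $\|u-W_\e\|\to0$. Put $\Gamma=\Gamma(u)$, which tends to $0$. Since $\tau_0\ne0$, Proposition \ref{rate} excludes $\Gamma=o(\e^3)$ along any subsequence. Hence $\e^3\le C\Gamma$.

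With $(q,p)$ as in \eqref{mod}, formula \eqref{ra} now gives
$$\e^2|A(p)q|\le C\min(\Gamma,\e^2)\le C\,\Gamma^{2/3}\e^{2/3}.$$
Since $W\in\Sigma$, it follows from \eqref{E} and \eqref{phi} that
$$\dist(u,\Sigma)\le\|\phi\|\le C\big(\Gamma+\e^2+\Gamma^{2/3}\e^{2/3}|\log\e|\big)\le C\,\Gamma^{2/3}.$$

\emph{Part \textup{(ii)}.} Take $(q,p)=(\bar q,\bar p)$ and $u_\e=W_\e+\phi$, where $\phi$ is the solution of $\Pi I_0'(W_\e+\phi)=0$ given by Lemma \ref{rem}. By \eqref{E} and \eqref{phi}, $\|\phi\|\le C\e^2$. Moreover $I_0'(u_\e)\in\K$, so \eqref{ra}, \eqref{rb} and Theorem \ref{T1} give $\Gamma(u_\e)\le C\e^3$.

Suppose that, along a sequence, $\|u_\e-(v_1+\dots+v_l)\|=o(\e^2)$, with $v_1,\dots,v_l$ as in the definition of $\Sigma$. We may assume that $l$ is fixed. We apply Theorem \ref{A} to each sequence $v_j$. The bound in the definition of $\Sigma$ allows at most thirteen profiles altogether.

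After rescaling around $\bar p_i$ by $\delta_i$, the sum $\sum v_j$ converges weakly to $\sigma_iU_{1,0}$. So at least one profile has center and scale comparable to $(\bar p_i,\delta_i)$, and a profile can have this property for only one $i$. Hence there is exactly one profile for each $i$, and
$$v_j=\sum_{i\in J_j}\sigma_iU_i+o(1)$$
for a partition $J_1,\dots,J_l$ of the thirteen indices.

Assume that some $J_j$ has at least two elements. Applying \eqref{ra} to the exact solution $v_j$, we see that each charge of $J_j$ feels zero potential from the other charges of $J_j$. So $J_j$ contains charges of both signs, and in particular a pole. The potential at that pole vanishes only if $J_j$ contains all thirteen points. But then $\|v_j-W_\e\|\to0$ and $\Gamma(v_j)=0$, contrary to (i).

Thus every $J_j$ is a single index, and $\|v_j\|^2\to\|U_{1,0}\|^2$. So $v_j$ has one sign, and up to that sign it is a bubble, with parameters asymptotic to those of the corresponding $U_i$. Away from the points $\bar p_i$ we then have, in the sense of distributions,
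$$-\e^{-2}\Delta\sum_jv_j\to576\sum_i|h_i|h_i,\qquad-\e^{-2}\Delta u_\e=\e^{-2}|u_\e|u_\e+o(1)\to576\,|h|h.$$
By our assumption the two limits coincide. So $|h|h$ is real analytic on the connected set $\R^6\setminus\{\bar p_1,\dots,\bar p_{13}\}$. This is impossible, because it equals $h^2$ near the poles and $-h^2$ near the polygon. \qed

\subsection{Proof of Theorem \ref{T3}}
The positivity of $\tau_0$ is Proposition \ref{sign}, and the asymptotic formula is Proposition \ref{rate}. It remains to construct $u_\lambda$.

Let $\lambda<0$ be small, and let $(s,\tau)$ range over the rectangle $[-M,M]\times[\tau_0/2,2\tau_0]$, where $M$ will be chosen below. We set $\e=\sqrt{|\lambda|/\tau}$ and
$$q_i=44+s\e\ \text{ at the poles},\qquad q_i=-1\ \text{ on the polygon},\qquad p_i=\sqrt{1-\delta_i^2}\ \bar p_i.$$
Let $u=W+\phi$, with $\Pi I_\lambda'(u)=0$, be given by Lemma \ref{rem}.

Let $G$ be the group generated by the orthogonal symmetries of $(\bar q,\bar p)$ and by the Kelvin transform $u\mapsto|x|^{-4}u(x/|x|^2)$. The Kelvin transform acts on the parameters $(\delta,p)$ of a bubble as the inversion in the unit sphere of $\R^7$. Hence $I_\lambda$, $W$ and $\K$ are $G$-invariant, and by uniqueness so is $\phi$. Thus $I_\lambda'(u)$ is a $G$-invariant element of $\K$.

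The invariant elements of $\K$ form a plane. It is spanned by the variations of the two poles and of the polygon along the sphere $\delta^2+|p|^2=1$. These are, up to $o(1)$, the vectors $Z_1+Z_2$ and $\sum_{i\ge3}Z_i$, where the indices $1,2$ denote the poles. Consequently $I_\lambda'(u)=0$ as soon as the two continuous functions
$$F_1(s,\tau)=-\e^{-3}I_\lambda'(u)Z_1,\qquad F_2(s,\tau)=-\e^{-3}I_\lambda'(u)\sum_i\sigma_iZ_i$$
vanish.

Since $(q,p)-(\bar q,\bar p)=O(\e)$, we have $\E(q,p)=O(\e^2)$ and $k_1(p_1)=\e(\frac s{16}+b+o(1))$ for a constant $b$. So \eqref{ra} and \eqref{sum} give, uniformly on the rectangle as $\lambda\to0$,
$$F_1=48\cdot44\,\pi^3(3s+48b-\tau)+\gamma_1+o(1),\qquad F_2=48\cdot99\,\pi^3(\tau_0-\tau)+o(1).$$
We fix $M$ large. Then, for small $|\lambda|$, $F_1$ has opposite signs on the sides $s=\pm M$, and $F_2$ has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero, which gives a solution $u_\lambda$ of \eqref{2}. At this zero $\tau\to\tau_0$. Since also $q\to\bar q$ and $|p-\bar p|=O(\e)=o(\sqrt\e)$, we conclude that $\|u_\lambda-W_{\sqrt{|\lambda|/\tau_0}}\|\to0$. \qed

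\end{document}
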